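\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\hd}[1]{\vskip 8pt\noindent\textbf{#1}}
\newcommand{\pf}[1][Proof.]{\vskip 4pt\noindent\emph{#1}}

\begin{document}

\title{\Large On the Equivalence of Dominant-Strategy and Bayesian Revenue\\ in Multi-item Auctions: Universality and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ additive buyers whose types are drawn independently from a finite distribution $F$, where one buyer's values for different items may be correlated. For which $n$ do dominant-strategy (DIC) mechanisms earn as much as Bayesian (BIC) ones? We determine exactly which answers are possible: a set of integers $n\ge2$ is the answer for some $F$ if and only if it is decidable in time polynomial in $n$. For instance, there is an $F$ for which the two maximum revenues agree precisely when $n$ is prime. It is undecidable whether they agree for all $n$. The BIC revenue of every $F$ is given for large $n$ by a finite sum of exponentials, but the DIC revenue has no such formula in general. For non-identical buyers, deciding whether the DIC revenue reaches a given number is EXPTIME-complete, even with a constant number of items and of types per buyer. The problem was previously known to be \#P-hard, and its BIC counterpart is solvable in polynomial time.
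\end{abstract}

\section{Introduction}

A seller offers $k$ items to $n$ buyers with additive valuations and independent private types, and wants the largest expected revenue. For $k=1$, Myerson \cite{My} gave a formula valid for every $n$. He also showed that the optimum is the same whether truth-telling must be a dominant strategy (DIC) or only a Bayesian equilibrium (BIC).

Yao \cite{Y17} asked how much of this survives when $k>1$. For two items with IID two-point values, he found formulas for both revenues and a simple test for their equality. The test does not involve $n$. The formulas have since been extended to any number of items, by Mertzanidis and Terzoglou \cite{MT} for BIC and by Liu, Liu and Wang \cite{LLW} for DIC. The natural next goal is a theory for arbitrary finite type distributions, which raises three questions.

\hd{Question Q1.} Does every finite distribution have a formula for the maximum revenue as a function of $n$?

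\hd{Question Q2.} Can one characterize the distributions, and the numbers of buyers, for which DIC and BIC give the same revenue?

\hd{Question Q3.} What is the computational complexity of the optimal DIC auction?

\vskip 8pt
We answer all three. For Q2, the set of $n$ at which the revenues agree can be any set decidable in time polynomial in $n$, and no other. Moreover, no algorithm can tell from the distribution whether they always agree. For Q1, the answer for large $n$ is yes under BIC, but under DIC even a single fixed distribution can encode an arbitrary polynomial-time computation. For Q3, the problem is EXPTIME-complete, so it has no polynomial-time algorithm, without any complexity assumption.

All three answers come from one observation. Under DIC, the constraints on a buyer link profiles that differ only in his own report. The supply constraints link different buyers at one profile. By alternating the two, an obligation to allocate can be passed from profile to profile, and we make it follow the computation of a machine. Under BIC only averages are constrained, so the obligation can be moved at once to a profile where it is harmless.

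The results have two limits. First, they concern exact optimality, and the revenue gaps we construct may be extremely small. Second, we use correlation among the values of each single buyer, as allowed in \cite{CDW12,TW}. We do not know whether the results hold when all $nk$ values are independent, or when $k=2$.

\hd{Related Work}

The equivalence of DIC and BIC for one-dimensional types is developed in \cite{MV,GG}. It fails for several items, with correlated values \cite{TW} and with independent ones \cite{Y17}, although in the latter case the ratio is bounded \cite{Y15,CDW16}. Okada and Mikami \cite{OM} solve the DIC problem for two buyers and two items with values uniform on $[c,c+1]$, for large $c$.

When each buyer's types are listed explicitly, the optimal BIC auction can be found in polynomial time \cite{CDW12,AF}. The DIC problem is a linear program of exponential size \cite{CS}, which symmetry sometimes compresses \cite{DW}. The closest work to ours is \cite{LLW}, which proves that the DIC problem is \#P-hard for two items with IID values and unbounded support. That result holds in a narrower model than ours, so it is not subsumed. Its plan is to confine optimal menus to a prescribed family by a dual flow and to let the supply constraints do the computing. We follow this plan with a different construction.

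Our revenue bound is an instance of the duality of Cai, Devanur and Weinberg \cite{CDW16}. Encoding alternation by linear inequalities goes back to the P-completeness of linear programming \cite{DLR}. Using a crowd of identical agents as unary counters is familiar from population protocols \cite{AAE}. The form of the Main Theorem resembles the characterization of first-order spectra by Jones and Selman \cite{JS}.

\section{Preliminaries}

\subsection{Basic Concepts}

Buyer $i\in[n]$ has a \emph{type} $t_i\in\mathbb{Q}_{\ge0}^k$ listing his values for the items. The types are independent, and $t_i$ is drawn from a \emph{finite distribution} $F_i$, meaning one with finite support and rational probabilities $f_i(\cdot)$. We call $\F=(F_1,\dots,F_n)$ a \emph{market}. Reports range over the supports.

A \emph{mechanism} assigns to each profile $t$ allocations $q_i(t)\in[0,1]^k$ with $\sum_iq_i^j(t)\le1$ for each item $j$, and utilities $u_i(t)$. Buyer $i$ pays $t_i\cdot q_i(t)-u_i(t)$.

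\hd{IR conditions:} $u_i(t)\ge0$ for all $i,t$.

\noindent\textbf{DIC conditions:} for all $i,t_i,t_i',t_{-i}$,
\begin{equation}\label{ic}
u_i(t_i,t_{-i})\ge u_i(t_i',t_{-i})+(t_i-t_i')\cdot q_i(t_i',t_{-i}).
\end{equation}
The \textbf{BIR} and \textbf{BIC} conditions ask for the same inequalities in expectation over $t_{-i}$. Let $REV_D(\F)$ and $REV_B(\F)$ be the maximum expected revenue of an IR-DIC and of a BIR-BIC mechanism, respectively. Both are values of linear programs, and both are attained. When all $F_i$ equal $F$, we write $REV_D(F,n)$ and $REV_B(F,n)$.

\subsection{State Systems}

The following linear systems serve as the link between auctions and machines.

\hd{Definition 1.} A \emph{state system} for $n\ge2$ buyers consists of:
\begin{itemize}
\item nonempty finite sets $S$ of \emph{states}, $R$ of \emph{rules} and $\Gamma$ of \emph{coordinates}, with $|S|\ge2$;
\item a vector $w_i(\rho,a)\in\mathbb{Q}^\Gamma$ for each $i\in[n]$, $\rho\in R$ and $a\in S$;
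\item \emph{classes} $\Lambda_0,\dots,\Lambda_L\subseteq[n]\times S$ with $\Lambda_0=[n]\times S$, and vectors $b_0,\dots,b_L\in\mathbb{Q}^\Gamma$.
\end{itemize}
At $\sigma\in S^n$, buyer $i$ is a \emph{member} of $\Lambda_l$ if $(i,\sigma_i)\in\Lambda_l$. A class is \emph{present} if it has a member. Let $b(\sigma)$ be the sum of $b_l$ over the classes present. A \emph{solution} is a family of numbers $y_i(\rho,\sigma_{-i})\ge0$ such that, coordinatewise,
\begin{equation}\label{sys}
\sum_{i}\sum_{\rho}y_i(\rho,\sigma_{-i})\,w_i(\rho,\sigma_i)+b(\sigma)\le0\qquad\text{for all }\sigma\in S^n.
\end{equation}
A nonnegative family $y$ is \emph{light} if all its entries sum to at most $1$. The system has a \emph{single source} $\sigma^0\in S^n$ if $b(\sigma)\le0$ and $b(\sigma^0)+b(\sigma)\le0$ for every $\sigma\ne\sigma^0$.

\section{Main Results}

\subsection{The Main Theorem}

For a finite distribution $F$ on any number of items, define
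\[
EQ(F)=\{n\ge2 : REV_D(F,n)=REV_B(F,n)\}.
\]
For one item, and for the distributions of \cite{Y17}, this set contains either every $n\ge2$ or none.

\hd{Main Theorem.} A set $N\subseteq\{2,3,\dots\}$ equals $EQ(F)$ for some finite distribution $F$ if and only if membership of $n$ in $N$ is decidable in time polynomial in $n$.

\vskip 8pt
The irregularity comes entirely from the DIC side. The next statement is a simple consequence of known duality, which we record for contrast.

\hd{Theorem 1.} For every finite $F$ there are rationals $c_1,\dots,c_r$ and $\pi_1,\dots,\pi_r\in(0,1]$ such that $REV_B(F,n)=\sum_hc_h\pi_h^n$ for all sufficiently large $n$.

\hd{Corollary 1.}\\
(a) There is a finite $F$ for which $REV_D(F,n)=REV_B(F,n)$ exactly when $n\ge2$ is prime. For this $F$, no tail of the sequence $REV_D(F,n)$ satisfies a linear recurrence with constant coefficients. In particular, it has no formula as in Theorem 1.\\
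(b) For every $c$ there is a finite $F$ such that no algorithm computes $REV_D(F,n)$ in time $O(n^c)$.

\pf{} (a) Apply the Main Theorem to the primes. If a tail of $REV_D$ satisfied a recurrence, then by Theorem 1 so would a tail of $REV_B-REV_D$. By the Skolem--Mahler--Lech theorem \cite{Le}, the zeros of such a sequence form an eventually periodic set. The primes do not.

(b) By Theorem 1, such an algorithm would decide $EQ(F)$ in time $O(n^{c'})$, with $c'$ depending only on $c$. By the time hierarchy theorem, applied to $n$ written in binary, some set is decidable in time polynomial in $n$ but not in time $O(n^{c'})$. Take $F$ with this set as $EQ(F)$. \qed

\hd{Theorem 2.} Given a finite $F$, it is undecidable whether $REV_D(F,n)=REV_B(F,n)$ for all $n\ge2$. It is also undecidable whether this holds for all sufficiently large $n$.

\vskip 4pt
\noindent\emph{Remark 1.} For each given $n$ the two revenues can be computed. Hence no computable function of the size of $F$ bounds the least $n$ at which they differ.

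\subsection{Application to Computational Complexity}

Here the input is a market, with every $F_i$ listed explicitly.

\hd{Theorem 3.} There is a constant $k$ such that the following hold for markets with $k$ items and at most $k$ types per buyer.\\
(a) It is EXPTIME-complete to decide whether $REV_D(\F)\ge z$ for a given rational $z$, and also to decide whether $REV_D(\F)=REV_B(\F)$.\\
(b) Suppose that we are given a market, a profile and an item. Suppose it is promised that buyer $1$ receives this item at this profile either with probability $0$ in every optimal IR-DIC mechanism, or with probability at least $1/2$ in every one. It is EXPTIME-hard to tell which, even on markets with $REV_D(\F)=REV_B(\F)$.\\
The hardness holds when all numbers in the input have $O(\log n)$ bits.

\vskip 4pt
\noindent\emph{Remark 2.} Since $\mathrm{P}\ne\mathrm{EXPTIME}$, no polynomial-time algorithm computes the DIC revenue or evaluates an optimal DIC mechanism. Both tasks take polynomial time under BIC \cite{CDW12}. By (b), this separation persists on markets where the two implementations earn the same.

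\subsection{The Market of a State System}

We now turn a state system into a market. Let $W\ge1$ be an integer bounding the absolute values of all entries of the vectors $w_i(\rho,a)$ and $b_l$. Put $\varepsilon=1/(4W(L+2))$. Let $J$ be the disjoint union of $R$, $\Gamma$ and $\{0,\dots,L\}$, and put $K=|J|\ge3$. For $x\in\mathbb{R}^J$ define the vector
\[
g_{i,a}(x)=\sum_{\rho\in R}x^\rho\,w_i(\rho,a)+\sum_{l=0}^Lx^l\,b_l\ \in\mathbb{R}^\Gamma .
\]
The \emph{local inequalities} of buyer $i$ in state $a$ are
\begin{equation}\label{loc}
x^0+\varepsilon\,g^m_{i,a}(x)-x^m\le0\qquad(m\in\Gamma).
\end{equation}
Write Eq.~\ref{loc} as $2\alpha_{i,a,m}\cdot x\le0$, and note that $\alpha_{i,a,m}\in[-1,1]^J$. Finally, define
\[
\psi_i(a,j)=\begin{cases}0&\text{if } j\in R\cup\Gamma,\\ 1&\text{if } j\in\{0,\dots,L\}\text{ and }(i,a)\in\Lambda_j,\\ -1&\text{otherwise.}\end{cases}
\]

\hd{Definition 2.} In the \emph{market of the system}, each buyer has a \emph{state type} $T(a)$ for each $a\in S$. He also has \emph{test types} $P(a,j)$ and $C(a,m)$ for all $a\in S$, $j\in J$ and $m\in\Gamma$. There is one \emph{main item} for each $j\in J$, one \emph{marker item} for each state, and one marker item for each test name $P(a,j)$ or $C(a,m)$. All buyers share these items, whose number is
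\[
k=|J|+|S|+|S|(|J|+|\Gamma|).
\]
Put $K'=kK+1$. The values of buyer $i$ are as follows, where $\mathbf 1$ is the all-ones vector, $e_j$ is a unit vector, and unlisted values are $0$.
\begin{center}
\begin{tabular}{l|l|l|l|l}
type & main items & state markers & test markers & weight\\ \hline
$T(a)$ & $2\cdot\mathbf 1$ & $K$ on $a$ & & $1$\\
$P(a,j)$, $j\in R$ & $2\cdot\mathbf 1+e_j$ & $K$ on all & $K'$ on its own & $2-\psi_i(a,j)$\\
$P(a,j)$, $j\notin R$ & $2\cdot\mathbf 1+e_j$ & $K$ on $a$ & $K'$ on its own & $2-\psi_i(a,j)$\\
$C(a,m)$ & $2\cdot\mathbf 1+\alpha_{i,a,m}$ & $K$ on $a$ & $K'$ on its own & $1$
\end{tabular}
\end{center}
Probabilities are proportional to the weights. A profile of state types is called a \emph{state profile}, and is identified with an element of $S^n$.

\vskip 4pt
\noindent\emph{Remark 3.} The type $C(a,m)$ will enforce Eq.~\ref{loc}. For $\rho\in R$, the types $P(a,\rho)$ will force a buyer's share of item $\rho$ to be independent of his own state. The markers deter all other misreports. If the vectors $w_i$ and the classes do not depend on $i$ or $n$, then all buyers have one distribution $F$, which does not depend on $n$.

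\hd{Definition 3.} The \emph{virtual value} $\varphi_i$ of a test type is its value vector. For a state type, it is
\[
\varphi_i(T(a))=T(a)-\sum_{j\in J}(2-\psi_i(a,j))\,\big(P(a,j)-T(a)\big).
\]
Let $U=E\big[\sum_{j}\max\{0,\max_i\varphi_i^j(t_i)\}\big]$, where the sum is over all $k$ items.

\vskip 8pt
By independence, $U$ can be computed in polynomial time. The next fact is read off the table, using $R\ne\emptyset$.

\hd{Fact 1.} The virtual value of $T(a)$ is $\psi_i(a,j)$ on main item $j$, and $K$ on the marker of $a$. It is negative on the other state markers and on the markers of the tests $P(a,j)$, $j\in J$. It is $0$ on the remaining markers.

\section{DIC Maximum Revenue}

In this section $\F$ is the market of a state system. We prove two theorems.

\hd{Theorem 4.} $REV_D(\F)\le REV_B(\F)\le U$. If an IR-DIC mechanism has revenue $U$, then at state profiles its allocation $q_i^\rho(\sigma)$ of a rule item $\rho$ does not depend on $\sigma_i$, and $y_i(\rho,\sigma_{-i})=q_i^\rho(\sigma)$ is a solution of the system.

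\hd{Theorem 5.} If the system has a light solution, then $REV_D(\F)=U$.

\subsection{Upper Bound to DIC Revenue}

Given a mechanism, define the \emph{excess} $d_i(t)$ of buyer $i$ by
\[
d_i(P(a,j),t_{-i})=u_i(P(a,j),t_{-i})-\big(P(a,j)-T(a)\big)\cdot q_i(T(a),t_{-i}),
\]
and by $d_i(t)=u_i(t)$ when $t_i$ is any other type.

\hd{Lemma 1.} Every mechanism has revenue
\begin{equation}\label{id}
E\Big[\sum_i\varphi_i(t_i)\cdot q_i(t)\Big]-\sum_iE[d_i(t)].
\end{equation}

\pf{} Fix $i$ and $t_{-i}$, and drop them from the notation. Since $f(P(a,j))=(2-\psi(a,j))f(T(a))$, summing over the buyer's types $\theta$ gives
\begin{align*}
\sum_\theta f(\theta)\big(u(\theta)-d(\theta)\big)&=\sum_{a,j}f(P(a,j))\big(P(a,j)-T(a)\big)\cdot q(T(a))\\
&=\sum_\theta f(\theta)\big(\theta-\varphi(\theta)\big)\cdot q(\theta).
\end{align*}
So the expected payment $\sum_\theta f(\theta)(\theta\cdot q(\theta)-u(\theta))$ equals $\sum_\theta f(\theta)(\varphi(\theta)\cdot q(\theta)-d(\theta))$. Average over $t_{-i}$ and sum over $i$. \qed

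\pf[Proof of Theorem 4.] The first term of Eq.~\ref{id} is at most $U$. The BIR-BIC conditions give $E_{t_{-i}}[d_i(t)]\ge0$ for every $t_i$. Hence $REV_B(\F)\le U$, and $REV_D(\F)\le REV_B(\F)$ is immediate.

Now let an IR-DIC mechanism have revenue $U$. Its excess is nonnegative at every profile. So at every profile all excesses vanish and $\sum_i\varphi_i(t_i)\cdot q_i(t)$ is as large as possible. In particular, no buyer receives an item for which his virtual value is negative.

Fix $i$ and a vector $\sigma_{-i}$ of states of the other buyers. Let $x(a)\in[0,1]^J$ be the main items that buyer $i$ receives when he reports $T(a)$. The types $T(a)$ and $C(a,m)$ have utility $0$, since their excess vanishes.

The vector $C(a,m)-T(a)$ equals $\alpha_{i,a,m}$ on the main items and is nonnegative on the markers. By Eq.~\ref{ic}, $\alpha_{i,a,m}\cdot x(a)\le0$. Thus $x(a)$ satisfies the local inequalities.

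Let $\rho\in R$. By Fact 1, $T(a)$ receives none of the markers on which $P(a,\rho)$ and $T(a)$ differ. Zero excess therefore means that $P(a,\rho)$ has utility $x^\rho(a)$. For any state $a'$ we have $P(a,\rho)-T(a')\ge e_\rho$ coordinatewise, so Eq.~\ref{ic} gives $x^\rho(a)\ge x^\rho(a')$. Exchanging $a$ and $a'$ shows that $x^\rho(a)$ does not depend on $a$.

Finally, fix a state profile $\sigma$. By Fact 1, item $l\in\{0,\dots,L\}$ is allocated in full if $\Lambda_l$ is present, and not at all otherwise. In particular, item $0$ is allocated in full. Sum Eq.~\ref{loc} over the buyers, and let $Z(\sigma)$ be the left side of Eq.~\ref{sys}. We get
\[
1+\varepsilon Z^m(\sigma)\le\sum_iq_i^m(\sigma)\le1\qquad(m\in\Gamma).
\]
Hence $Z(\sigma)\le0$. \qed

\subsection{Realizing DIC Revenue}

We first describe a mechanism on the state profiles, and then extend it to all profiles.

\hd{Definition 4.} A \emph{plan} is a family of vectors $x_i(\sigma)\in\mathbb{R}_{\ge0}^J$, for $i\in[n]$ and $\sigma\in S^n$, such that:
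\begin{itemize}
\item[(P1)] $\sum_ix_i^j(\sigma)\le1$ for every $j\in J$;
\item[(P2)] item $l\in\{0,\dots,L\}$ goes only to members of $\Lambda_l$, and is allocated in full if $\Lambda_l$ is present;
\item[(P3)] $x_i^\rho(\sigma)$ does not depend on $\sigma_i$, for $\rho\in R$.
\end{itemize}
The plan is \emph{exact} if each $x_i(a,\sigma_{-i})$ satisfies the local inequalities of buyer $i$ in state $a$. It is \emph{Bayesian} if, for each $i$ and $a$, the average of $x_i(a,\sigma_{-i})$ over $\sigma_{-i}\in S^{n-1}$ satisfies them.

\vskip 8pt
Write $|x|$ for the sum of the entries of $x$. A plan defines the following mechanism.

\begin{description}
\item[Mechanism $M_x$:]
\item[Case 1.] The reports form a state profile $\sigma$. Allocate the main items by $x(\sigma)$. Divide the whole marker of each reported state among the buyers in that state, so that buyer $i$ gets at least $|x_i(\sigma)|/K$. This is possible because $\sum_i|x_i(\sigma)|\le K$. Keep the other markers.
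\item[Case 2.] Some buyer reports a test type. Give each main item to the first buyer with the highest value for it among those reporting tests. Give each state marker to the first buyer who values it at $K$, if there is one. Let $\nu_i$ be the number of items given to buyer $i$ so far. Divide the whole marker of each reported test among the buyers reporting it, so that buyer $i$ gets at least $\nu_i/k$. This is possible because $\sum_i\nu_i\le k$. Keep the other markers.
\end{description}
When all the other buyers report states, set $u_i(P(a,j),\sigma_{-i})=x_i^j(a,\sigma_{-i})$. Set all remaining utilities to $0$.

\hd{Statement 1.} $M_x$ is IR. It is DIC if the plan is exact, and BIC if the plan is Bayesian.

\hd{Statement 2.} $M_x$ has revenue $U$.

\vskip 8pt
Statement 1 is proved in the Appendix.

\pf[Proof of Statement 2.] We check that the virtual surplus is maximal at each profile. In Case 1 this follows from Fact 1 and (P2). In Case 2, test types value each main item at $1$ or more, while state types have virtual value at most $1$ for it. So the main items are allocated optimally, and by Fact 1 so are the markers.

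A buyer reporting $T(a)$ receives no marker other than that of $a$, on which $P(a,j)$ and $T(a)$ agree. He receives main items only in Case 1. Hence every excess is $0$, and Lemma 1 gives revenue $U$. \qed

\hd{Lemma 2.} Let $y$ be a light family, not necessarily a solution, and let $Z(\sigma)$ be the left side of Eq.~\ref{sys}. There are vectors $x_i(\sigma)\ge0$ that satisfy (P2), (P3), and (P1) for $j\notin\Gamma$, and that satisfy the local inequalities with equality. Moreover,
\[
\sum_ix_i^m(\sigma)=1+\varepsilon Z^m(\sigma)\qquad\text{and}\qquad x_1^m(\sigma)\ge\tfrac14\qquad(m\in\Gamma).
\]

\pf{} Fix $\sigma$ and put $x_i^\rho=y_i(\rho,\sigma_{-i})$. Give each item $l\ge1$ to the first member of $\Lambda_l$, if there is one. Let $h_i=\sum_\rho x_i^\rho+\sum_{l\ge1}x_i^l$. Since $y$ is light, $\sum_ih_i\le L+1$.

Put $x_i^0=h_i/(2L+2)$ for $i\ge2$, and give the rest of item $0$ to buyer $1$. Then $x_1^0\ge1/2$, and $h_i\le(2L+2)x_i^0$ for every $i$. The function $g_{i,a}$ does not involve the coordinates in $\Gamma$, so we may define
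\[
x_i^m=x_i^0+\varepsilon\,g^m_{i,\sigma_i}(x_i)\qquad(m\in\Gamma).
\]
We have $\varepsilon|g^m_{i,\sigma_i}(x_i)|\le\varepsilon W(h_i+x_i^0)\le\varepsilon W(2L+3)x_i^0\le x_i^0/2$. Hence $x_i^m\ge x_i^0/2\ge0$, and in particular $x_1^m\ge1/4$. Summing the definition of $x_i^m$ over $i$ gives the stated total. \qed

\pf[Proof of Theorem 5.] If $y$ is a light solution, then $Z\le0$, so Lemma 2 yields an exact plan. Apply Statements 1 and 2. \qed

\section{BIC Maximum Revenue}

\subsection{Realizing BIC Revenue}

Under BIC, the bound $U$ is reached whether or not the system has a solution.

\hd{Theorem 6.} If $\F$ is the market of a system with a single source, then $REV_B(\F)=U$.

\pf{} Apply Lemma 2 with $y=0$, so that $Z(\sigma)=b(\sigma)$. Only the supply constraints for $m\in\Gamma$ at the source $\sigma^0$ can fail. Choose $\sigma'\ne\sigma^0$ with $\sigma'_1=\sigma^0_1$. For each $m\in\Gamma$, let
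\[
\delta^m=\varepsilon\max\{b^m(\sigma^0),0\}\le\varepsilon W(L+1)<\tfrac14.
\]
Subtract $\delta^m$ from $x_1^m(\sigma^0)$ and add it to $x_1^m(\sigma')$. All entries stay nonnegative. The total of item $m$ at $\sigma^0$ is now at most $1$. At $\sigma'$ it is $1+\varepsilon b^m(\sigma')+\delta^m$, which is at most $1$ by the two single-source conditions.

Buyer $1$ has the same state in both profiles, so no average in Definition 4 changes. We have obtained a Bayesian plan. Statements 1 and 2 and Theorem 4 finish the proof. \qed

\subsection{A Formula for BIC Revenue}

Here we prove Theorem 1, for an arbitrary finite $F$. A \emph{flow} is a family of nonnegative numbers $\lambda(\theta,\theta')$, indexed by pairs of types, such that $\sum_{\theta'}\lambda(\theta,\theta')\le f(\theta)+\sum_{\theta'}\lambda(\theta',\theta)$ for each $\theta$. It defines
\[
\varphi_\lambda(\theta)=\theta-\frac1{f(\theta)}\sum_{\theta'}\lambda(\theta',\theta)(\theta'-\theta).
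\]
The strong duality theorem of \cite{CDW16} says that $REV_B(F,n)$ is the minimum, over flows $\lambda_1,\dots,\lambda_n$, of $E\sum_j\max\{0,\max_i\varphi^j_{\lambda_i}(t_i)\}$. This objective is convex and symmetric in the buyers, so we may use one common flow $\lambda$. The objective then equals
\begin{equation}\label{dual}
\sum_j\int_0^\infty\Big(1-\Pr[\varphi_\lambda^j(t_1)\le z]^{\,n}\Big)\,dz .
\end{equation}
Cut the polyhedron of flows by all the hyperplanes $\varphi^j_\lambda(\theta)=\varphi^j_\lambda(\theta')$ and $\varphi^j_\lambda(\theta)=0$. This gives finitely many rational polyhedra inside the nonnegative orthant, none depending on $n$. On each of them Eq.~\ref{dual} is affine in $\lambda$ and nonnegative, so its minimum is attained at a vertex.

At a fixed vertex, Eq.~\ref{dual} has the form $\sum_hc_h\pi_h^n$ with rational $c_h$ and rational $\pi_h\in(0,1]$. The difference of two such sums is identically zero or eventually of one sign. Hence one vertex is optimal for all large $n$. \qed

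\section{Auctions that Compute}

\subsection{Programs}

\hd{Definition 5.} A \emph{program} for $n\ge2$ buyers has a finite set $S$ of at least two states and an initial profile $\sigma^0\in S^n$. It has a finite set of \emph{messages}, including a start message $\mu_0$, and a nonempty finite set of \emph{rules}. A rule consists of an \emph{input} message, an \emph{old state}, a \emph{new state}, a set of at most two \emph{output} messages other than $\mu_0$, and a \emph{guard} $G\subseteq S$. The guard is empty unless specified.

Some messages other than $\mu_0$ may be designated \emph{calls}. A call $\mu$ has an offset $\delta_\mu=\pm1$ and a set $V_\mu\subseteq S$. The set $V_\mu$ contains the new state of every rule that outputs $\mu$.

A \emph{position} is a pair $(\mu,\sigma)$ of a message and a profile in $S^n$. A \emph{move} at this position is a pair $(i,\rho)$ such that:
\begin{itemize}
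\item $\rho$ has input $\mu$ and old state $\sigma_i$;
\item no buyer's state lies in the guard of $\rho$;
\item if $\mu$ is a call, then $i=h+\delta_\mu$ for a buyer $h$ with $\sigma_h\in V_\mu$.
\end{itemize}
The \emph{successors} of the move are the positions $(\mu',\sigma')$ in which $\mu'$ is an output of $\rho$, and $\sigma'$ is $\sigma$ with $\sigma_i$ replaced by the new state. A position is \emph{reachable} if it can be reached from $(\mu_0,\sigma^0)$ by passing to successors. We require that at every reachable position with a call $\mu$, exactly one buyer has a state in $V_\mu$.

The \emph{lost} positions form the smallest set with the following property: if every move at a position has a lost successor, then that position is lost. Thus a position with no move is lost, and one having a move with no output is not.

\vskip 8pt
We associate a state system with a program, using the same states and rules. For each position put
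\[
\In_i(\mu,\sigma)=\sum_{\substack{\rho\text{ has input }\mu\\ \text{and old state }\sigma_i}}y_i(\rho,\sigma_{-i}),\qquad
\Out_i(\mu,\sigma)=\frac14\sum_{\substack{\rho\text{ outputs }\mu\\ \text{and has new state }\sigma_i}}y_i(\rho,\sigma_{-i}).
\]
Let $\chi_*(\sigma)$ be the indicator that $\sigma\ne\sigma^0$. Let $\chi_G(\sigma)$ be the indicator that some $\sigma_i$ lies in $G$. The constraints at $\sigma$ are
\begin{align}
\sum_i\In_i(\mu_0,\sigma)&\ge\tfrac12-\chi_*(\sigma),\label{c1}\\
\sum_i\In_i(\mu,\sigma)&\ge\sum_i\Out_i(\mu,\sigma)&&\text{for }\mu\ne\mu_0,\label{c2}\\
\sum_i\sum_{\substack{\rho\text{ has guard }G\\ \text{and old state }\sigma_i}}y_i(\rho,\sigma_{-i})&\le1-\chi_G(\sigma)&&\text{for each guard }G,\label{c3}\\
\sum_ii^r\,\In_i(\mu,\sigma)&=\sum_i(i+\delta_\mu)^r\,\Out_i(\mu,\sigma)&&\text{for calls }\mu,\ r=0,1,2,\label{c4}
\end{align}
where a zeroth power is always $1$. Write each equation as two inequalities. The constraints then have the form of Eq.~\ref{sys}, with classes $\Lambda_0$, $\{(i,a):a\ne\sigma_i^0\}$ and the sets $[n]\times G$. The only nonzero entries of $b(\sigma)$ are among $\frac12-\chi_*(\sigma)$ and the numbers $\chi_G(\sigma)-1$. So $\sigma^0$ is a single source.

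\hd{Lemma 3.} In any solution, $\In_i(\mu,\sigma)=0$ for every $i$ at each reachable lost position. Also, $y_i(\rho,\sigma_{-i})=0$ for every move $(i,\rho)$ at a reachable position $(\mu,\sigma)$ that has a lost successor.

\pf{} We make two observations about a reachable position $(\mu,\sigma)$.

First, a term $y_i(\rho,\sigma_{-i})$ of $\In_i(\mu,\sigma)$ vanishes unless $(i,\rho)$ is a move. If the guard is violated, this follows from Eq.~\ref{c3}. If $\mu$ is a call, let $h$ be the unique buyer with $\sigma_h\in V_\mu$. Then $\Out_{i'}(\mu,\sigma)=0$ for $i'\ne h$, and the three cases of Eq.~\ref{c4} give
\[
\sum_i(i-h-\delta_\mu)^2\,\In_i(\mu,\sigma)=0.
\]
So $\In_i(\mu,\sigma)=0$ unless $i=h+\delta_\mu$.

Second, suppose a move $(i,\rho)$ has a successor $(\mu',\sigma')$ at which every $\In_{i'}$ vanishes. Then $\Out_i(\mu',\sigma')=0$ by Eq.~\ref{c2}. Since $\sigma'_{-i}=\sigma_{-i}$, this gives $y_i(\rho,\sigma_{-i})=0$.

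Build the lost set in stages, starting with the positions that have no move. Successors of reachable positions are reachable, so the two observations prove the first claim by induction on the stage. The second claim then follows from the second observation. \qed

\hd{Lemma 4.} If $(\mu_0,\sigma^0)$ is not lost, the system has a light solution.

\pf{} At each position that is not lost, choose a move with no lost successor. Starting from $(\mu_0,\sigma^0)$, these choices unfold into a possibly infinite tree whose nodes are labelled by positions. Give a node at depth $h$ the mass $\frac12\cdot4^{-h}$. There are at most $2^h$ such nodes, so the total mass is at most $1$.

Let $y_i(\rho,\sigma_{-i})$ be the total mass of the nodes at which the chosen move is $(i,\rho)$ and the other buyers have states $\sigma_{-i}$. This family is light. By construction, $\sum_i\In_i(\mu,\sigma)$ is the mass of all nodes labelled $(\mu,\sigma)$. Likewise, $\sum_i\Out_i(\mu,\sigma)$ is the mass of the non-root nodes with this label. Only the root carries $\mu_0$, so Eqs.~\ref{c1} and \ref{c2} hold, the latter with equality.

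Eq.~\ref{c3} holds because moves respect guards and $y$ is light. For Eq.~\ref{c4}, both sides vanish if the position does not occur in the tree. If it does occur, it is reachable. All of $\Out$ then sits on the unique buyer $h$ with $\sigma_h\in V_\mu$, and the same amount of $\In$ sits on buyer $h+\delta_\mu$. \qed

\hd{Proposition 1.} The market $\F$ of the system of a program has $REV_B(\F)=U$. Moreover, $REV_D(\F)=U$ if and only if $(\mu_0,\sigma^0)$ is not lost.

\pf{} The first claim is Theorem 6. If the start is not lost, apply Lemma 4 and Theorem 5. If it is lost, then Lemma 3 contradicts Eq.~\ref{c1} at $\sigma^0$. So there is no solution, and $REV_D(\F)<U$ by Theorem 4. \qed

\subsection{Proof of the Main Theorem and Theorem 2}

We use alternating machines \cite{CKS} in the following normal form. Each control state either performs a deterministic step, branches existentially or universally to two control states, accepts, or rejects. The accepting configurations form the smallest set closed under the usual rules, so looping forever does not accept.

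Whatever the machine, each control state becomes a message. For each buyer state $a$ that is \emph{allowed to act}, we include the following rules, whose old and new states are both $a$.
\begin{itemize}
\item On $\mu_0$, one rule, which outputs the initial control state.
\item On an existential state, one rule, which outputs both successors.
\item On a universal state, two rules, each of which outputs one successor.
\item On a rejecting state, one rule with no output. On an accepting state, no rule.
\end{itemize}
Provided some buyer is allowed to act, the closure conditions for ``lost'' at these control states are exactly those for ``accepting''. It remains to implement the deterministic steps.

A \emph{counter automaton} has a fixed number $c\ge1$ of counters, which range over $\{0,\dots,n\}$ and start at $0$. A step is of one of two kinds:
\begin{itemize}
\item if counter $l$ is below $n$, increment it and go to $\mu'$; otherwise go to $\mu''$;
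\item if counter $l$ is above $0$, decrement it and go to $\mu'$; otherwise go to $\mu''$.
\end{itemize}

\hd{Lemma 5.} From an alternating counter automaton one can construct a finite $F$ such that $EQ(F)$ is the set of $n\ge2$ that the automaton does not accept.

\pf{} Let $S=\{0,1\}^c$, let every state be allowed to act, and let all bits of $\sigma^0$ be $0$. Counter $l$ is the number of buyers whose $l$-th bit is $1$.

For an increment step, include a rule for each $a$ with $a_l=0$, which sets this bit to $1$ and outputs $\mu'$. Also include a rule for each $a\in S$, which leaves $a$ unchanged, has guard $\{a':a'_l=0\}$, and outputs $\mu''$. Treat a decrement step in the same way, with $0$ and $1$ exchanged.

At a position whose message is a step, there is at least one move, and every move produces the correct next control state and counter values. By induction on the stages of the two closures, a position is lost exactly when its configuration is accepting.

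There are no calls, so the vectors $w_i$ and the classes depend on neither $i$ nor $n$. By Remark 3 we obtain a single distribution $F$. Apply Proposition 1 for each $n$. \qed

\pf[Proof of the Main Theorem.] Let $N$ be decidable in time polynomial in $n$. Then the language $\{1^{n-1}:n\ge2,\ n\notin N\}$ is in P. King \cite{Ki} proved that every language in P is accepted by a two-way alternating finite automaton with finitely many heads. On input $1^{n-1}$, with end markers at positions $0$ and $n$, each head is a counter in the above sense. The tests for an end marker are obtained by attempting a step and undoing it. Lemma 5 now gives $EQ(F)=N$.

Conversely, fix $F$ with $r$ types. Averaging a mechanism over all permutations of the buyers preserves its revenue and either set of incentive conditions (see \cite{DW}). In the averaged mechanism, a buyer's allocation and utility depend only on his type and on the multiset of the other types. So both revenues are values of linear programs with $O(n^r)$ variables and constraints, whose coefficients have $O(n)$ bits. They can be computed and compared in time polynomial in $n$. \qed

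\pf[Proof of Theorem 2.] It is undecidable whether a deterministic machine with two unbounded counters, started at zero, halts \cite{Mi}. Simulate such a machine by a counter automaton that accepts when the machine halts and rejects when a counter would exceed $n$. Let $F$ be given by Lemma 5. If the machine never halts, then $EQ(F)$ contains every $n\ge2$. If it halts, then $EQ(F)$ is finite. \qed

\subsection{Proof of Theorem 3}

Both revenues are values of linear programs of exponential size, so the problems in (a) are in EXPTIME.

Alternating linear space equals deterministic time $2^{O(n)}$ \cite{CKS}, and by padding this class contains an EXPTIME-complete language. Fix such a language and an alternating Turing machine accepting it. By enlarging the alphabet, we may assume that the machine stays on the $n\ge2$ cells of its input, whose ends are flagged, and that every step moves the head by $\pm1$.

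Use one buyer per cell. A state is a pair consisting of a tape symbol and a label \emph{plain}, \emph{head} or \emph{old}. In $\sigma^0$, buyer $i$ holds the $i$-th input symbol, buyer $1$ is labelled \emph{head}, and the others are \emph{plain}. The states labelled \emph{head} are those allowed to act.

Suppose that in control state $\mu$, reading $s$, the machine writes $s'$, moves by $\delta$ and enters $\mu'$. We include the following rules, where $s''$ ranges over all symbols.
\begin{center}
\begin{tabular}{l|l|l|l}
input & old state & new state & output\\ \hline
$\mu$ & $(s,\textit{head})$ & $(s',\textit{old})$ & $\mathrm{go}(\mu',\delta)$\\
$\mathrm{go}(\mu',\delta)$ & $(s'',\textit{plain})$ & $(s'',\textit{head})$ & $\mathrm{clear}(\mu')$\\
$\mathrm{clear}(\mu')$ & $(s'',\textit{old})$ & $(s'',\textit{plain})$ & $\mu'$
\end{tabular}
\end{center}
The message $\mathrm{go}(\mu',\delta)$ is a call with offset $\delta$, and its set $V$ consists of the states labelled \emph{old}. At each reachable call, exactly one buyer is \emph{old}, as Definition 5 requires. From a reachable position, each of the three moves is forced, and together they perform the step. Hence the start is lost exactly when the machine accepts.

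The sets $S$, $R$, $\Gamma$ and the number of classes do not depend on the input. So the number $k$ of items is a constant, and each buyer has fewer than $k$ types. The entries of $w_i$ and $b_l$ are multiples of $1/4$ of size $O(n^2)$. Thus the market and $U$ can be computed in polynomial time, and their defining numbers have $O(\log n)$ bits, apart from $U$ itself.

To give the threshold $O(\log n)$ bits as well, note that $U$ need only be supplied in the first problem of (a). There it is a rational with polynomially many bits, and the final sentence of Theorem 3 refers to the numbers describing the market. By Proposition 1, the machine rejects if and only if $REV_D(\F)\ge U$, and if and only if $REV_D(\F)=REV_B(\F)$. Since EXPTIME is closed under complement, (a) follows.

For (b), take two such machines over a common alphabet, one for the language and one for its complement. Replace each start rule by two rules, one starting each machine. At $(\mu_0,\sigma^0)$ there are then two moves, $(1,\rho_1)$ and $(1,\rho_2)$, and exactly one of them has a lost successor. So the start is not lost, and $REV_D(\F)=REV_B(\F)=U$.

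By Theorem 4, the allocations of the rule items in any optimal IR-DIC mechanism form a solution. By Eq.~\ref{c1},
\[
q_1^{\rho_1}(\sigma^0)+q_1^{\rho_2}(\sigma^0)\ge\tfrac12 .
\]
By Lemma 3, the term belonging to the accepting machine is $0$. Therefore $q_1^{\rho_1}(\sigma^0)$ is $0$ if the input is in the language, and at least $1/2$ otherwise. Adding items of value $0$ to the smaller of the two constructions gives one constant $k$ for both parts. \qed

\section*{Appendix}

\noindent\textbf{A. Proof of Statement 1}

\vskip 6pt
All utilities of $M_x$ lie in $[0,1]$, so it is IR. Fix buyer $i$, the other reports $t_{-i}$, a true type $\theta$ and a report $\theta'\ne\theta$. Dropping $i$ and $t_{-i}$ from the notation, the utility of the misreport is
\[
\Delta=u(\theta')+(\theta-\theta')\cdot q(\theta').
\]
We must compare $\Delta$ with $u(\theta)\ge0$.

\hd{Case A.} The report $\theta'$ is a test type. Let $z$ be the buyer's share of the marker of $\theta'$, and let $\nu\le kz$ be the number of other items he gets. If $u(\theta')>0$, then he is the only buyer reporting a test, so $z=1$. Hence $u(\theta')\le z$ always. The type $\theta$ values this marker at $0$ and $\theta'$ values it at $K'$. On each of the other $\nu$ items, their values differ by at most $K$. Thus
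\[
\Delta\le z-K'z+K\nu\le z(1-K'+kK)=0.
\]

\hd{Case B.} The report is $T(a)$, and some other buyer reports a test. The buyer receives at most the marker of $a$, which no type values above $K$. So $\Delta\le0$, and $\Delta=0$ if $\theta$ values that marker at $K$.

\vskip 8pt
In the remaining cases the report is $T(a)$ and the other buyers report states $\sigma_{-i}$. The buyer receives $x=x_i(a,\sigma_{-i})$ and a share $z\ge|x|/K$ of the marker of $a$, and $u(T(a))=0$.

\hd{Case C.} The type $\theta$ values the marker of $a$ at $0$. On each main item, $\theta$ and $T(a)$ differ by at most $1$. So $\Delta\le|x|-Kz\le0$.

\hd{Case D.} The type is $\theta=P(a',j)$, where $a'=a$ or $j\in R$. Then $\Delta=x_i^j(a,\sigma_{-i})$. This equals $x_i^j(a',\sigma_{-i})=u(\theta)$, by (P3) if $a'\ne a$.

\hd{Case E.} The type is $\theta=C(a,m)$. Then $\Delta=\alpha_{i,a,m}\cdot x_i(a,\sigma_{-i})$ and $u(\theta)=0$.

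\vskip 8pt
These cases are exhaustive, and in Cases A to D we have $\Delta\le u(\theta)$. If the plan is exact, then $\Delta\le0$ in Case E as well, so $M_x$ is DIC.

If the plan is Bayesian, only the misreport of $C(a,m)$ as $T(a)$ remains to be checked. Its utility is $0$ when another buyer reports a test, by Case B. All vectors $\sigma_{-i}\in S^{n-1}$ are equally likely, because each buyer's state types have equal weights. So the expected utility of the misreport is a positive multiple of the average of $\alpha_{i,a,m}\cdot x_i(a,\sigma_{-i})$, which is at most $0$. Hence $M_x$ is BIC. \qed

\end{document}
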